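\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\dH}{d_{\mathrm H}}

\title{A short proof that iterated Steiner symmetrals\\ of convex bodies converge in shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulivelli recently proved that, given any sequence of hyperplanes, a single sequence of rotations with square-summable increments makes the iterated Steiner symmetrals of all convex bodies converge. We give a short proof of the full statement. The rotations are chosen by minimization at a sparse set of times and are interpolated along geodesics in between. Compactness and the Cauchy--Schwarz inequality take the place of spherical harmonics, of the descending chain condition for compact Lie groups, and of the differential topology of orbits.
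\end{abstract}

\section{Introduction}

Steiner symmetrization owes its role in geometric inequalities to the fact that, repeated along well-chosen hyperplanes, it turns a convex body into a ball in the limit. Independent and uniformly distributed hyperplanes have this effect almost surely, by a theorem of Mani-Levitska~\cite{mani}. If the hyperplanes are taken from a finite set, the symmetrals still converge, though not always to a ball, as shown by Klain~\cite{klain}.

For general sequences convergence can fail, see Bianchi, Klain, Lutwak, Yang, and Zhang~\cite{bklyz} and Burchard and Fortier~\cite{bf}. Indeed, let a line through the origin of $\R^2$ turn by angles $\alpha_m\in(0,\pi/2)$ with $\sum\alpha_m=\infty$ and $\sum\alpha_m^2<\infty$. Symmetrization projects a centred segment from each position of the line onto the next, so the segment turns forever while its length tends to a positive limit. Bianchi, Burchard, Gronchi, and Vol\v{c}i\v{c}~\cite[Theorem~2.2]{bbgv} proved that, whenever the angles between successive hyperplanes are square-summable, the symmetrals of a compact set \emph{converge in shape}, that is, they converge after each of them is suitably rotated. They asked whether the assumption on the angles can be dropped. For convex bodies this was answered affirmatively by Ulivelli~\cite{ulivelli}. His rotations do not depend on the body, and their increments are square-summable, in line with a conjecture that he attributes to Bianchi and Gronchi. The purpose of this note is to give a simpler proof of his theorem.

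\medskip
\paragraph{Main result.}
Let $\K^n$ be the space of convex bodies (non-empty compact convex subsets of $\R^n$, possibly without interior points) with the Hausdorff metric $\dH$. Let $\Gr_{n,n-1}$ be the set of hyperplanes through the origin, and let $S_H$ be Steiner symmetrization with respect to $H\in\Gr_{n,n-1}$. A sequence $(H_m)\subset\Gr_{n,n-1}$ and a body $K_0\in\K^n$ determine the symmetrals
\[
K_m=S_{H_m}K_{m-1},\qquad m\in\N=\{1,2,\ldots\}.
\]
We write $G=SO(n)$, and $d_G$ stands for the standard bi-invariant Riemannian distance on $G$.

\begin{theorem}[{Ulivelli~\cite[Theorem~1.1]{ulivelli}}]\label{thm:main}
For each sequence $(H_m)\subset\Gr_{n,n-1}$ one can find rotations $(R_m)\subset G$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] For every $K_0\in\K^n$, the sequence $(R_mK_m)$ converges in $\K^n$.
\item[\textup{(ii)}] $\sum_{m\in\N}d_G(R_m,R_{m+1})^2<\infty$.
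\item[\textup{(iii)}] If $(K_m)$ fails to converge for some $K_0\in\K^n$, then $\sum_{m\in\N}d_G(R_m,R_{m+1})=\infty$.
\end{enumerate}
\end{theorem}

In~\cite{ulivelli}, convergence in shape for one body follows from a short $L^2$ estimate for support functions. Most of the work goes into (ii) and into the independence of the body. There, the orbit of a limit body is embedded in a finite-dimensional space by means of spherical harmonics and the descending chain condition for closed subgroups of $G$. A tubular neighbourhood of the orbit and a smooth local section then give a Lipschitz bound for each increment of the rotations. Finally, the argument is repeated for finite tuples of bodies, and the chain condition is used again to find a tuple whose limit has minimal stabilizer.

We keep the $L^2$ estimate, which we prove in the form we need, and replace the rest by two elementary observations. First, every Steiner process is eventually close to one of countably many explicit sequences, and these can be treated together as a single sequence in a Hilbert space. Second, no Lipschitz bound is needed. Passing from one rotation to another in $N$ equal steps contributes at most $(\diam G)^2/N$ to the sum in (ii), \emph{whatever the two rotations are}. It is therefore enough to cut $\N$ into blocks whose lengths have summable reciprocals and on which the sequence hardly moves.

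The first observation rests on comparing a Steiner process with a Minkowski process started at a late time. This idea comes from Coupier and Davydov~\cite{coupier}, and it was applied to convergence in shape in~\cite[Theorem~3.4]{ulivelli2023}. We also mention that (i) has a classical counterpart in probability, known as Kloss's principle: Products of independent random elements of a compact metrizable group converge in law after suitable deterministic shifts. See Csisz\'ar~\cite{csiszar} and~\cite[Theorem~5.1]{hy}. None of these results is used in our proof.

\medskip
\paragraph{Structure of the paper.}
Section~\ref{sec:shape} reduces the problem to a single sequence and proves (i). Section~\ref{sec:rotations} contains the interpolation argument and concludes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:extensions} deals with other symmetrizations and with subspaces of arbitrary dimension.

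\section{Convergence in shape}\label{sec:shape}

We need the following standard facts, for which see~\cite[Sections~1.7 and~1.8]{schneider}. The support function $h_K(u)=\max_{z\in K}z\cdot u$, $u\in\Sn$, is continuous in $u$, is monotone in $K\in\K^n$, and satisfies
\[
h_{aK+bL}=ah_K+bh_L\quad(a,b\geq0),\qquad \dH(K,L)=\|h_K-h_L\|_\infty.
\]
By the Blaschke selection theorem, the convex bodies contained in the closed unit ball $B^n$ form a compact subset of $\K^n$. The group $O(n)$ acts on functions on $\Sn$ by $(Qf)(u)=f(Q^{-1}u)$, so that $Qh_K=h_{QK}$.

Let $H$ be a hyperplane with unit normal $v$, and let $\rho_H$ be the reflection in $H$. The convex body $S_HK$ arises from $K$ by changing each chord $z+[a,b]v$, where $z\in H$ and $a\leq b$, into $z+[\frac{a-b}2,\frac{b-a}2]v$. The new chord is the Minkowski average of the old one and its mirror image. Hence
\begin{equation}\label{eq:inclusion}
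\rho_HS_HK=S_HK\subseteq M_HK,
\end{equation}
where $M_HK=\frac12(K+\rho_HK)$ is the Minkowski symmetral of $K$.

The goal of this section is to construct one sequence that controls all initial bodies at once.

\begin{proposition}\label{prop:one}
Given $(H_m)\subset\Gr_{n,n-1}$, there are a metric space $(X,d)$, on which $O(n)$ acts continuously by isometries, and points $x,x_1,x_2,\ldots\in X$ such that
\begin{equation}\label{eq:hyp}
\sum_{m\in\N}d(x_m,x_{m+1})^2<\infty,\qquad \lim_{m\to\infty}\,\min_{R\in G}d(Rx_m,x)=0,
\end{equation}
and such that every sequence $(R_m)\subset G$ with $R_mx_m\to x$ satisfies Theorem~\ref{thm:main}\,\textup{(i)}.
\end{proposition}

In particular, any rotations attaining the minima in~\eqref{eq:hyp} already satisfy (i).

\subsection{Reduction to countably many sequences}

Denote by $\|\cdot\|_2$ the norm of $L^2(\Sn)$ and consider the set
\[
\F=\{1+h_K:K\in\K^n,\ K\subseteq B^n\}.
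\]
It is convex and $O(n)$-invariant, its elements take values in $[0,2]$, and it contains the constant $2$. Since $\F$ is compact in the uniform norm, the weaker norm $\|\cdot\|_2$ induces the same topology on it. Write $\rho_m=\rho_{H_m}$ and
\[
T_mf=\tfrac12(f+\rho_mf),\qquad T_{j,i}=T_j\cdots T_{i+1}\quad(j>i).
\]
These linear operators preserve the pointwise order, do not increase $\|\cdot\|_2$, and map $\F$ into itself.

We call a sequence $(f_m)_{m\geq0}\subset\F$ \emph{admissible} if $\rho_mf_m=f_m\leq T_mf_{m-1}$ for all $m\in\N$. By~\eqref{eq:inclusion}, the sequence $(1+h_{K_m})$ is admissible whenever $K_0\subseteq B^n$. By induction, every admissible sequence satisfies
\begin{equation}\label{eq:order}
0\leq f_j\leq T_{j,i}f_i,\qquad j>i.
\end{equation}
Fix a countable dense subset $\mathcal D$ of $\F$. To each $i\in\N$ and $p\in\mathcal D$ we associate the \emph{test sequence}
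\[
g_m=2\quad\text{for }m\leq i,\qquad g_m=T_{m,i}\,p\quad\text{for }m>i.
\]
It is admissible, because $g_m=T_mg_{m-1}$ for $m\ne i+1$, while $g_{i+1}=T_{i+1}p\leq 2=T_{i+1}g_i$.

\begin{lemma}\label{lem:test}
Let $(R_m)\subset G$. If $(R_mg_m)$ converges in $\F$ for every test sequence $(g_m)$, then $(R_mf_m)$ converges in $\F$ for every admissible sequence $(f_m)$.
\end{lemma}

\begin{proof}
Since $(b-a)^2\leq b^2-a^2$ for $0\leq a\leq b$, inequality~\eqref{eq:order} gives
\[
\|T_{m,i}f_i-f_m\|_2^2\leq\|T_{m,i}f_i\|_2^2-\|f_m\|_2^2\leq\|f_i\|_2^2-\|f_m\|_2^2,\qquad m>i.
\]
In particular, $\|f_m\|_2$ is non-increasing, hence convergent. Given $\varepsilon>0$, we can thus fix $i$ such that the right-hand side is at most $\varepsilon^2$ for all $m>i$, and then $p\in\mathcal D$ with $\|p-f_i\|_2\leq\varepsilon$. The associated test sequence satisfies $\|R_mf_m-R_mg_m\|_2=\|f_m-T_{m,i}\,p\|_2\leq2\varepsilon$ for all $m>i$. As $(R_mg_m)$ converges and $\varepsilon$ is arbitrary, $(R_mf_m)$ is an $L^2$-Cauchy sequence in the compact set~$\F$.
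\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}}

Enumerate the test sequences as $(g^{(\ell)}_m)_m$, $\ell\in\N$, and put
\[
x_m=\bigl(2^{-\ell}g^{(\ell)}_m\bigr)_{\ell\in\N}\in X=\prod_{\ell\in\N}2^{-\ell}\F.
\]
We regard $X$ as a subset of the Hilbert sum of countably many copies of $L^2(\Sn)$, with scalar product $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$, and distance $d$. Both $O(n)$ and the operators $T_{j,i}$ act coordinatewise. Since $\F$ is bounded, convergence in $X$ is the same as convergence in each coordinate. Therefore $X$ is compact, and the isometric action of $O(n)$ on $X$ is continuous. Let $x$ be the limit of a convergent subsequence of $(x_m)$.

If $R_mx_m\to x$, then Lemma~\ref{lem:test} applies. It shows that $(R_mK_m)$ converges in $\K^n$ for every $K_0\subseteq B^n$, and hence for every $K_0\in\K^n$, since $S_H(aK)=aS_HK$ for $a>0$.

It remains to prove~\eqref{eq:hyp}, which we do by the averaging argument of~\cite[Lemma~2.3 and proof of Theorem~3.2]{ulivelli}. Let $j>i$. Using~\eqref{eq:order} in each coordinate, we get $\langle T_{j,i}x_i,x_j\rangle\geq\|x_j\|^2$. The vector $T_{j,i}x_i$ is the average of the vectors $Qx_i$, where
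\[
Q=\rho_j^{e_j}\cdots\rho_{i+1}^{e_{i+1}},\qquad e_{i+1},\ldots,e_j\in\{0,1\}.
\]
So $\langle Qx_i,x_j\rangle\geq\|x_j\|^2$ for one of these $Q$, or equivalently,
\begin{equation}\label{eq:energy}
\|Qx_i-x_j\|^2\leq\|x_i\|^2-\|x_j\|^2.
\end{equation}
As $\rho_jx_j=x_j$, changing $e_j$ does not affect~\eqref{eq:energy}. Thus we may assume that $Q\in G$, which for $j=i+1$ means that $Q=\Id$. Consequently, $\|x_m\|$ decreases to $\|x\|$, and the series in~\eqref{eq:hyp} is dominated by a convergent telescoping series. Finally, letting $j\to\infty$ in~\eqref{eq:energy} along the subsequence that defines $x$, we obtain $\min_{R\in G}\|Rx_i-x\|^2\leq\|x_i\|^2-\|x\|^2$, which tends to $0$ as $i\to\infty$.\qed

\section{Choosing the rotations by interpolation}\label{sec:rotations}

Convexity plays no further role. Of the metric group $(G,d_G)$ we use only that it is compact, that right multiplications are isometries, and that any two points are joined by a shortest geodesic.

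\begin{lemma}\label{lem:slow}
Let $G$ act continuously by isometries on a metric space $(X,d)$, and let the points $x,x_1,x_2,\ldots\in X$ satisfy~\eqref{eq:hyp}. Then there are rotations $(R_m)\subset G$ such that
\[
R_mx_m\to x\qquad\text{and}\qquad\sum_{m\in\N}d_G(R_m,R_{m+1})^2<\infty.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The blocks.} As in Dini's classical construction of a more slowly converging series, we work with square roots of tails. The positive numbers
\[
t_m=\Bigl(2^{-m}+\sum_{j\geq m}d(x_j,x_{j+1})^2\Bigr)^{1/2}
\]
decrease to $0$. Set $m_1=1$, and let $m_{k+1}$ be the least $m>m_k$ with
\[
(m-m_k)(t_{m_k}-t_m)\geq1.
\]
Such an $m$ exists, as the left-hand side tends to infinity. The lengths $N_k=m_{k+1}-m_k$ satisfy
\begin{equation}\label{eq:long}
\sum_{k\in\N}\frac1{N_k}\leq\sum_{k\in\N}(t_{m_k}-t_{m_{k+1}})=t_1.
\end{equation}
Write $y_k=x_{m_k}$. For $m_k\leq m<m_{k+1}$, the triangle and Cauchy--Schwarz inequalities and the minimality of $m_{k+1}$ give
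\begin{equation}\label{eq:small}
d(y_k,x_m)^2\leq(m-m_k)(t_{m_k}^2-t_m^2)\leq t_{m_k}+t_m\leq2t_{m_k}.
\end{equation}
Since $d(x_m,x_{m+1})\to0$, it follows that also $d(y_k,y_{k+1})\to0$.

\smallskip
\emph{Step 2: The rotations at the times $m_k$.} Let $E_k\subseteq G$ be the non-empty compact set of minimizers of $R\mapsto d(Ry_k,x)$. Take any $A_1\in E_1$ and, recursively, let $A_{k+1}$ be a point of $E_{k+1}$ nearest to $A_k$. By~\eqref{eq:hyp}, $A_ky_k\to x$. We claim that $U_k=A_kA_{k+1}^{-1}$ tends to $\Id$. By compactness, it suffices to show that every subsequential limit $U$ of $(U_k)$ equals $\Id$. We have
\[
d(U_kx,x)\leq d(x,A_{k+1}y_{k+1})+d(y_{k+1},y_k)+d(A_ky_k,x)\longrightarrow0,
\]
so $Ux=x$. Hence $UA_{k+1}\in E_{k+1}$ for every $k$, and the choice of $A_{k+1}$ yields
\[
d_G(U_k,\Id)=d_G(A_k,A_{k+1})\leq d_G(A_k,UA_{k+1})=d_G(U_k,U).
\]
Passing to the limit along the subsequence, we get $U=\Id$, as claimed.

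\smallskip
\emph{Step 3: Interpolation.} Divide a shortest geodesic from $A_k$ to $A_{k+1}$ into $N_k$ equal arcs, with successive endpoints $A_k=R_{m_k},R_{m_k+1},\ldots,R_{m_{k+1}}=A_{k+1}$. By~\eqref{eq:long},
\[
\sum_{m\in\N}d_G(R_m,R_{m+1})^2=\sum_{k\in\N}\frac{d_G(A_k,A_{k+1})^2}{N_k}\leq t_1(\diam G)^2<\infty.
\]
For $m_k\leq m<m_{k+1}$ we have
\[
d(R_mx_m,x)\leq d(x_m,y_k)+d(A_ky_k,x)+d(R_mA_k^{-1}x,x).
\]
As $m\to\infty$, the first term on the right tends to $0$ by~\eqref{eq:small}, and the second one by Step~2. So does the third, since $d_G(R_mA_k^{-1},\Id)\leq d_G(A_k,A_{k+1})\to0$, again by Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Applying Lemma~\ref{lem:slow} to the sequence of Proposition~\ref{prop:one}, we obtain rotations satisfying (i) and (ii). If $\sum_md_G(R_m,R_{m+1})$ is finite, then $(R_m)$ converges in $G$. By (i), $K_m=R_m^{-1}(R_mK_m)$ then converges for every $K_0\in\K^n$. This proves (iii).
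\end{proof}

\section{Final remarks and extensions}\label{sec:extensions}

The construction in~\cite{ulivelli} bounds each increment $d_G(R_m,R_{m+1})$, for large $m$, by a constant multiple of the corresponding $L^2$ increment of a tuple of support functions. Our construction gives no such termwise bound, which is not part of Theorem~\ref{thm:main}. This is why it can dispense with the smooth structure of the orbits.

Steiner symmetrization entered the proof only through~\eqref{eq:inclusion}. We therefore also recover the extension~\cite[Corollary~4.2]{ulivelli}, which covers Minkowski and fibre symmetrizations in the framework of Bianchi, Gardner, and Gronchi~\cite{symgeom}. For a linear subspace $H$ of any dimension, let $\rho_H\in O(n)$ be equal to $\Id$ on $H$ and to $-\Id$ on $H^\perp$, and define $M_H$ as before.

\begin{corollary}\label{cor:general}
For each sequence $(H_m)$ of linear subspaces of $\R^n$ there are rotations $(R_m)\subset G$ with $\sum_md_G(R_m,R_{m+1})^2<\infty$ such that $(R_mK_m)$ converges whenever $(K_m)_{m\geq0}\subset\K^n$ satisfies
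\[
\rho_{H_m}K_m=K_m\subseteq M_{H_m}K_{m-1},\qquad m\in\N.
\]
If one such sequence $(K_m)$ fails to converge, then $\sum_md_G(R_m,R_{m+1})=\infty$.
\end{corollary}

\begin{proof}
After a dilation, $(1+h_{K_m})$ is admissible. In Section~\ref{sec:shape}, the dimension of the subspaces was otherwise needed only to arrange that $Q\in G$ in~\eqref{eq:energy}. We can still take $e_j=0$, and so $Q=\Id$ for $j=i+1$. Thus~\eqref{eq:hyp} holds with the minimum taken over $O(n)$. Steps~1 and~2 of the proof of Lemma~\ref{lem:slow} use no geodesics, so they apply to $O(n)$ with the distance given by the operator norm. They produce $A_k\in O(n)$ with $A_ky_k\to x$ and $A_kA_{k+1}^{-1}\to\Id$. In particular, $\det A_k$ is constant from some index $k_0$ on. Replace $x$ by $A_{k_0}^{-1}x$, and replace $A_k$ by $A_{k_0}^{-1}A_k$ for $k\geq k_0$ and by $\Id$ for $k<k_0$. Now all $A_k$ lie in $G$, and Step~3 and the proof of Theorem~\ref{thm:main} apply as they stand.
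\end{proof}

\paragraph{AI disclosure.} This note, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{bbgv}
G.~Bianchi, A.~Burchard, P.~Gronchi, and A.~Vol\v{c}i\v{c},
\emph{Convergence in shape of Steiner symmetrizations},
Indiana Univ. Math. J. \textbf{61} (2012), 1695--1710.

\bibitem{symgeom}
G.~Bianchi, R.~J. Gardner, and P.~Gronchi,
\emph{Symmetrization in geometry},
Adv. Math. \textbf{306} (2017), 51--88.

\bibitem{bklyz}
G.~Bianchi, D.~A. Klain, E.~Lutwak, D.~Yang, and G.~Zhang,
\emph{A countable set of directions is sufficient for Steiner symmetrization},
Adv. in Appl. Math. \textbf{47} (2011), 869--873.

\bibitem{bf}
A.~Burchard and M.~Fortier,
\emph{Random polarizations},
Adv. Math. \textbf{234} (2013), 550--573.

\bibitem{coupier}
D.~Coupier and Yu.~Davydov,
\emph{Random symmetrizations of convex bodies},
Adv. in Appl. Probab. \textbf{46} (2014), 603--621.

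\bibitem{csiszar}
I.~Csisz\'ar,
\emph{On infinite products of random elements and infinite convolutions of probability distributions on locally compact groups},
Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{5} (1966), 279--295.

\bibitem{hy}
T.~Hirayama and K.~Yano,
\emph{Extremal solutions for stochastic equations indexed by negative integers and taking values in compact groups},
arXiv:0907.2587.

\bibitem{klain}
D.~A. Klain,
\emph{Steiner symmetrization using a finite set of directions},
Adv. in Appl. Math. \textbf{48} (2012), 340--353.

\bibitem{mani}
P.~Mani-Levitska,
\emph{Random Steiner symmetrizations},
Studia Sci. Math. Hungar. \textbf{21} (1986), 373--378.

\bibitem{schneider}
R.~Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory},
second expanded edition, Cambridge University Press, Cambridge, 2014.

\bibitem{ulivelli2023}
J.~Ulivelli,
\emph{Convergence properties of symmetrization processes},
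arXiv:2207.05416.

\bibitem{ulivelli}
J.~Ulivelli,
\emph{Iterated Steiner symmetrization of convex bodies always converges in shape},
arXiv:2611.21167 (2026).

\end{thebibliography}

\end{document}
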